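\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}
\newcommand{\el}{\mathsf{e}}
\newcommand{\cx}{\mathsf{x}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{Solid partitions in a thin box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
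We count solid partitions in an $m\times an\times bn\times cn$ box, with $m\ge 2$ fixed and $n\to\infty$, to second order. Their number is the $m$-th power of MacMahon's number of boxed plane partitions times $\exp(-\kappa\,\mathfrak L\, n^{1/3}+O(n^{1/3-\delta}))$. Here $\mathfrak L$ is an explicit integral over the arctic ellipse, and $\kappa>0$ is a limit of Dirichlet eigenvalue differences that depends only on $m$. The same formula holds in every higher dimension for boxes with three long sides. In particular, we find the sharp rate at which the probability that two random lozenge tilings of a hexagon are comparable tends to zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}
MacMahon's formula for the number of plane partitions in a box \cite{Mac} is more than a century old, and no analogue is known one dimension higher. The product that he considered for solid partitions fails at volume six \cite{ABMM}, and much of the later work has been on asymptotics. For partitions of a given volume we refer to \cite{Yel} and the recent paper \cite{Log}. Partitions in a box are the order ideals of a product of chains, and their number also gives the Ramsey numbers of monotone paths \cite{MS}. It is well understood when the dimension is large \cite{PZ,FRT,Ash}. In dimension four there are numerical studies \cite{WMDB}, but to our knowledge the count has not been determined beyond the leading order for any box with three long sides and a fourth side of length at least two. The {\bf goal of this paper is to find the next term whenever three sides are long and the others are bounded}.

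\subsection{Ordered plane partitions}\label{S1.1}
A solid partition in an $m\times A\times B\times C$ box is a nested sequence of $m$ plane partitions in an $A\times B\times C$ box. The problem is therefore to find the probability that $m$ independent uniform plane partitions are nested. The analogous question for pairs of permutations in the Bruhat order was studied by Hammett and Pittel \cite{HP}, and the order of the logarithm of that probability was recently found by Christo and Michelen \cite{CM}. Our problem is also an instance of entropic repulsion between random surfaces \cite{BEF,BG}.

When the sides have order $n$, a random plane partition is frozen near six corners of the box and fluctuates inside the {\em arctic ellipse} \cite{CLP}. The fluctuations inside are subpolynomial \cite{AH}, so it is enough to move the $m$ surfaces slightly apart there. The cost comes from the ellipse, along which all the surfaces are attached to the same six planes. Near the ellipse the level lines of a surface look like the Airy line ensemble on segments of length $n^{2/3}$ \cite{AH}. There are about $n^{1/3}$ such segments, which suggests a probability $\exp(-\mathrm{const}\cdot n^{1/3})$. We prove this, and we show that the constant is a universal number times the length of the ellipse measured in these segments.

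\subsection{Main result}\label{S1.2}
Write $[N]=\{1,\dots,N\}$. Fix positive integers $a,b,c$ and a poset $P$ with $m$ elements, and let $P^*$ be the dual poset. Put
$$A=an,\qquad B=bn,\qquad C=cn,\qquad Q=[A]\times[B]\times[C].$$
Let $S_n(P)$ be the number of order ideals of $P\times Q$, and let
$$M_n=\prod_{(x,y,z)\in Q}\frac{x+y+z-1}{x+y+z-2}$$
be the number of order ideals of $Q$. For the chain $P=[m]$, the number $S_n(P)$ counts solid partitions in the $m\times A\times B\times C$ box. Taking $P$ to be a product of chains gives boxes of higher dimension.

\begin{definition}\label{D:L}
Let $\mathbf t_1,\mathbf t_2,\mathbf t_3\in\mathbb R^2$ be the side vectors of a triangle with side lengths $a+b$, $a+c$, $b+c$, and let $\mathbf n_\varphi=(\cos\varphi,\sin\varphi)$. We set
$$\mathfrak L(a,b,c)=\big(abc(a+b+c)\big)^{1/3}\int_0^{2\pi}\prod_{i=1}^3|\langle \mathbf t_i,\mathbf n_\varphi\rangle|^{-1/3}\,d\varphi .$$
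\end{definition}

\begin{definition}\label{D:kappa}
For $k\in\mathbb N$ and $\epsilon\ge0$, let $\Omega_P(k,\epsilon)$ be the set of $y=(y_i^j)_{i\in[k],j\in P}$ such that
$$y^j_1>\dots>y^j_k>0\ \text{ for all } j,\qquad y_i^j<y_i^{j'}+\epsilon\ \text{ for all $i$ and all } j\prec j'.$$
Let $E_P(k,\epsilon)$ be the lowest Dirichlet eigenvalue of $-\Delta+\sum_{i,j}y_i^j$ on this set. Let $-\lambda_1>-\lambda_2>\cdots$ be the zeros of the Airy function. We set
$$\cE_P(k,\epsilon)=E_P(k,\epsilon)-m\sum_{i=1}^k\lambda_i,\qquad \kappa_P(k)=\tfrac12\big(\cE_P(k,k^{-1/4})+\cE_{P^*}(k,k^{-1/4})\big).$$
\end{definition}
For a single layer the eigenvalue is $\lambda_1+\dots+\lambda_k$, as one sees by antisymmetric extension. Thus $\cE_P(k,\epsilon)$ is the energy needed to order the layers. It is non-negative and decreasing in $\epsilon$.

\begin{theorem}\label{T:main}
The limit $\kappa_P=\lim_{k\to\infty}\kappa_P(k)$ exists and is finite. It is strictly positive unless $P$ is an antichain. With $\delta_0=10^{-5}$ we have, as $n\to\infty$,
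\begin{equation}\label{E:main}
\log S_n(P)=m\log M_n-\kappa_P\,\mathfrak L(a,b,c)\,n^{1/3}+O\big(n^{1/3-\delta_0}\big).
\end{equation}
\end{theorem}

\begin{remark}
For the cube, $\mathfrak L(1,1,1)=12^{1/3}\sqrt\pi\,\Gamma(1/3)/\Gamma(5/6)\approx 9.63$. Two independent uniform plane partitions in an $n\times n\times n$ box are thus comparable with probability $\exp(-(\mathfrak L(1,1,1)\kappa_{[2]}+o(1))n^{1/3})$.
\end{remark}

\begin{remark}
The theorem rules out a formula of MacMahon's type when $P$ is not an antichain. Consider a finite product of powers of Gamma and Barnes $G$-functions with arguments linear in $n$, rational functions, and exponentials of polynomials. Up to $O(\log n)$, its logarithm is a combination of $n^i$ and $n^i\log n$ with $i\in\mathbb N$. The number $M_n$ is such a product, so by \eqref{E:main} the number $S_n(P)$ is not.
\end{remark}

\begin{remark}
A single layer in Definition \ref{D:kappa} is the Dyson Ferrari--Spohn diffusion of \cite{IVW}, whose top curves converge to the Airy line ensemble as $k\to\infty$ \cite{FSh,DS}. One can therefore think of $\kappa_{[m]}$ as the cost per unit time of keeping $m$ independent Airy line ensembles ordered curve by curve. We neither prove nor use this interpretation. We do not have a closed form for $\kappa_P$, and we say nothing about boxes with four long sides.
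\end{remark}

\subsection{Ideas behind the proof and paper outline}\label{S1.3}
We split $Q$ into an inner box and six slabs of thickness $k$, where $k$ is a small power of $n$. Given the inner box, the slabs are essentially independent, and each contains $k$ uniformly random non-intersecting paths above a floor. Apart from classical inequalities, the only input is the concentration of a random plane partition around its limit shape, which we recall in Section \ref{S2}. The proof then rests on three statements.
\begin{enumerate}
\item[I.] Plane partitions conditioned to be ordered remain concentrated around the limit shape.
\item[II.] Moving them apart throughout the inner box costs much less than $n^{1/3}$.
\item[III.] The cost of ordering the paths in a slab is governed by the eigenvalues in Definition \ref{D:kappa}.
\end{enumerate}
Statements I and II are proved in Section \ref{S3}. For II we apply Daykin's inequality to translated copies of the box. Statement III is proved in Section \ref{S5}.

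In Section \ref{S4} we show that I and III bound $S_n(P)$ from above, and that II and III bound it from below, in both cases by the same constant $\kappa_P(k)$. Since $S_n(P)$ does not depend on $k$, this forces $\kappa_P(k)$ to converge. In this way the counting problem proves the existence of the limit, and no direct asymptotic analysis of the eigenvalues is needed for it. Positivity is proved in Section \ref{S6}, and Appendix \ref{SA} contains computations with the limit shape.

\section{The limit shape}\label{S2}
In this section we fix notation and state what we need about a single plane partition. Throughout the paper $n$ is large, $k$ is an integer, and
\begin{equation}\label{E:k}
n^{1/40000}\le k\le n^{1/10000},\qquad s=\lfloor k^{1/20}\rfloor,\qquad h=\lfloor k^{1/10}\rfloor .
\end{equation}
The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $P,a,b,c$. We label $P$ by $1,\dots,m$ so that $j\prec j'$ implies $j<j'$. A family of ideals $(I^j)_{j\in P}$ is {\em ordered} if $I^j\subseteq I^{j'}$ whenever $j\prec j'$. Taking complements and reflecting $Q$ through its center, we see that $S_n(P)$ is the number of ordered families of ideals of $Q$.

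\subsection{Paths and heights}\label{S2.1}
We call the elements of $Q$ cubes. The slice $z=i$ of an ideal $I$ is a Young diagram, bounded by a lattice path from $(0,B)$ to $(A,0)$. When this path visits $(x,y)$, we put $\tau=B+x-y$ and $X_i(\tau)=x-i$. Then $X_1>\dots>X_C$ are {\em Bernoulli paths}, meaning that their increments lie in $\{0,1\}$. If $H(\tau,\xi)=\#\{i:X_i(\tau)\ge\xi\}$, then
$$(x,y,z)\in I\iff X_z(B+x-y)\ge x-z\iff H(B+x-y,x-z)\ge z .$$
The points $(\tau,\xi)$ range over the hexagon $0\le\tau\le A+B$, $\max(0,\tau-B)-C\le\xi\le\min(\tau,A)$. Put
\begin{equation}\label{E:DN}
\begin{gathered}
\alpha=A-\xi,\quad \beta=\tau-\xi,\quad \Theta=C(A+B+C),\quad \Lambda=AB-(B+C)\alpha-(A+C)\beta,\\
D=4\Theta\alpha\beta-\Lambda^2,\qquad N=\Lambda+2\alpha\beta,\qquad \rho=\pi^{-1}\arg\big(N+\mathrm i\sqrt{\max(D,0)}\big),\\
\bar H(\tau,\xi)=\int_\xi^{\min(\tau,A)}\rho(\tau,u)\,du .
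\end{gathered}
\end{equation}
The function $\bar H$ is the limit shape of Cohn, Larsen and Propp \cite{CLP}. The formula for the density $\rho$ is that of \cite[Theorem 1]{Gor}. The curve $D=0$ is the ellipse inscribed in the hexagon. The following is the case of the hexagon in the concentration theorem of Aggarwal and Huang, which builds on \cite{Hua}.

\begin{proposition}[{\cite[Theorem 3.10]{AH}}]\label{P:AH}
Fix $\varepsilon,K>0$ and let $I$ be a uniform ideal of $Q$. For all large $n$, with probability at least $1-n^{-K}$ we have $|H-\bar H|\le n^{\varepsilon}$ at every lattice point of the hexagon.
\end{proposition}

Define the {\em elevation} of a cube $\cx=(x,y,z)$ by
$$\el(\cx)=z-\tfrac12-\bar H(B+x-y,x-z).$$
This is the signed displacement along $\mathbf 1=(1,1,1)$ from the limit surface to the center of $[x-1,x]\times[y-1,y]\times[z-1,z]$. Hence $\el(\cx+\mathbf 1)=\el(\cx)+1$. Also $\el(\cx)\le\min(x,y,z)$, because the surface lies in the box. Elevation is preserved when we permute the axes together with $a,b,c$, and it changes sign under reflection through the center of the box.

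\begin{definition}
For $R\subseteq Q$, a set $I$ is {\em within $t$ of level $u$ on $R$} if
$$R\cap\{\el\le u-t\}\subseteq R\cap I\subseteq\{\el\le u+t\}.$$
An ideal is {\em rigid} if it is within $s$ of level $0$ on $Q$.
\end{definition}
By Proposition \ref{P:AH}, a uniform ideal is rigid with probability at least $1-1/n$.

\subsection{Scales along the ellipse}\label{S2.2}
The upper half of the ellipse is the graph of a concave function $\cX(\tau)$. It touches the sides $\xi=\tau$ and $\xi=A$ at times $\tau_-<\tau_+$. For $\tau\in(\tau_-,\tau_+)$ define
$$v=\cX'(1-\cX'),\qquad q=-\cX'',\qquad w=\Big(\frac{v^2}{2q}\Big)^{1/3},\qquad \theta=\Big(\frac{2v}{q^2}\Big)^{1/3},\qquad \cT=\int_{\tau_-}^{\tau_+}\frac{d\tau}{\theta}.$$
The functions $w$ and $\theta$ are the local units of space and time, and they satisfy $v\theta=2w^2$ and $qw\theta=v$. Let $\varsigma=\min(\tau-\tau_-,\tau_+-\tau)$. The times $\tau_\pm$ are at distance of order $n$ from $0$ and $A+B$, so
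\begin{equation}\label{E:scales}
q\asymp n^{-1},\quad |q'|\lesssim n^{-2},\quad v\asymp \varsigma/n,\quad \theta\asymp\varsigma/w,\quad \min(\tau,A)-\cX\asymp \varsigma^2/n\asymp w^3 .
\end{equation}
We will work between the times $\tau_0=\lceil\tau_-+n^{17/30}\rceil$ and $\tau_1=\lfloor\tau_+-n^{17/30}\rfloor$. On $[\tau_0,\tau_1]$ we have $w\gtrsim n^{2/45}\ge k^{400}$, and at its ends $w^3\asymp n^{2/15}$.

The arc over $[\tau_-,\tau_+]$ is where the limit surface leaves the face $z=0$ of the box. By symmetry each of the six faces has such an arc and its own value of $\cT$, and opposite faces have the same value. The next lemma is proved in Appendix \ref{SA}.

\begin{lemma}\label{L:shape}
The following statements hold.
\begin{enumerate}
\item For $\tau\in[\tau_0,\tau_1]$ and $0\le u\le k$ we have $\bar H(\tau,\cX-uw)=\frac{2}{3\pi}u^{3/2}+O(1)$.
\item If $t>0$, $0<\tau<A+B$ and $t\le\bar H(\tau,\xi)\le C-t$, then $\rho(\tau,\xi)\gtrsim(t/n)^{1/3}$.
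\item The sum of $\cT$ over the six faces is $\mathfrak L(a,b,c)\,n^{1/3}$.
\end{enumerate}
\end{lemma}

\section{Estimates for conditioned plane partitions}\label{S3}
Here we prove statements I and II from Section \ref{S1.3}. For families $\cF,\cG$ of ideals of a finite poset, let $\cF\wedge\cG$ and $\cF\vee\cG$ be the families of pairwise intersections and unions. Daykin's inequality \cite{Day,AD} states that
\begin{equation}\label{E:Daykin}
|\cF|\,|\cG|\le|\cF\wedge\cG|\,|\cF\vee\cG|.
\end{equation}
Suppose that $\cF\wedge\cG\subseteq\cF$ and $\cF\vee\cG\subseteq\cG$. Applying \eqref{E:Daykin} to the part of $\cF$ in an increasing event shows that the uniform measure on $\cG$ stochastically dominates the one on $\cF$.

For an ideal $I$ of $Q$, let $\tilde I$ be the union of $I$ and all lattice points $\cx\le(A,B,C)$ with a non-positive coordinate. This set is closed downwards. For $\mathbf u\in\mathbb Z^3_{\ge0}$ let
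$$\sT_{\mathbf u}I=(\tilde I+\mathbf u)\cap\mathbb N^3 .$$
The map $\sT_{\mathbf u}$ is a bijection onto those ideals of $[A+u_1]\times[B+u_2]\times[C+u_3]$ that contain every cube outside $Q+\mathbf u$.

\subsection{Rigidity under conditioning}\label{S3.1}

\begin{lemma}\label{L:repel}
Let $u\in\{0,\dots,k\}$ and $G\subseteq\{\el\le u-s\}$. If $I$ is uniform among the ideals of $Q$ that contain $G$, then $I\subseteq\{\el\le u+s\}$ with probability at least $1-2/n$.
\end{lemma}
\begin{proof}
Let $\cF$ be the family of ideals of $Q$ containing $G$, and let $\cG$ be the family of all $\sT_{u\mathbf 1}I'$ containing $G$. Then $\cF\wedge\cG\subseteq\cF$ and $\cF\vee\cG\subseteq\cG$, so $\cG$ dominates $\cF$. If $I'$ is rigid, then $\sT_{u\mathbf 1}I'$ contains $G$. Moreover, every $\cx\in Q\cap\sT_{u\mathbf 1}I'$ has a coordinate at most $u$ or satisfies $\cx-u\mathbf 1\in I'$, and in both cases $\el(\cx)\le u+s$. Rigid ideals account for a proportion at least $1-1/n$ of $\cG$, which proves the lemma.
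\end{proof}

\begin{proposition}\label{P:I}
In at least half of the ordered families $(I^j)_{j\in P}$, every $I^j$ is within $2ms$ of level $0$ on $Q$.
\end{proposition}
\begin{proof}
Choose an ordered family uniformly and condition on $I^1,\dots,I^{j-1}$. The law of $I^j$ is the uniform law on ideals containing $G=\bigcup_{i\prec j}I^i$, weighted by the number of choices of $I^{j+1},\dots,I^m$. This weight is decreasing in $I^j$. By the FKG inequality \cite{FKG}, the law is dominated by the unweighted one.

If all earlier ideals lie in $\{\el\le(2j-3)s\}$, then Lemma \ref{L:repel} with $u=(2j-2)s$ gives $I^j\subseteq\{\el\le(2j-1)s\}$ with conditional probability at least $1-2/n$. By induction, all $m$ upper bounds hold with probability at least $1-2m/n$. The lower bounds follow by applying this to the reflected complements and $P^*$.
\end{proof}

\subsection{Lifting the surface}\label{S3.2}
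Define the {\em inner box}
$$Q_k=\{(x,y,z)\in Q:\ k<x\le A-k,\ k<y\le B-k,\ k<z\le C-k\}.$$

\begin{proposition}\label{P:II}
For each $j\in[m]$, at least $M_n\exp(-k^{-1/8}n^{1/3})$ ideals of $Q$ are within $s$ of level $jh$ on $Q_k$.
\end{proposition}
\begin{proof}
Put $u=jh$, $G=Q_k\cap\{\el\le u-s\}$ and $\eta=\lceil \mathsf C u(n/k)^{1/3}\rceil$, where $\mathsf C$ is a large constant. We split the proof into three steps.

\step{1} We claim that for every rigid $I$ and every $\cx\in G$, the four points
\begin{equation}\label{E:four}
\cx-u\mathbf 1,\qquad \cx-(\eta,\eta,0),\qquad \cx-(\eta,0,\eta),\qquad \cx-(0,\eta,\eta)
\end{equation}
belong to $\tilde I$. The first has elevation at most $-s$. By symmetry it remains to treat the second. If it is not in $\tilde I$, then it lies in $Q$ and has elevation greater than $-s$. With $\cx=(x,y,z)$, $\tau=B+x-y$ and $\xi=x-z$, we get
$$z-\tfrac12-u+s\le\bar H(\tau,\xi)\le\bar H(\tau,\xi-\eta)<z-\tfrac12+s .$$
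So on $[\xi-\eta,\xi]$ the function $\bar H(\tau,\cdot)$ stays in $[k/2,C-k/2]$ and varies by less than $u$. For large $\mathsf C$ this contradicts Lemma \ref{L:shape}(2).

\step{2} Let $\mathbf u=(\eta,\eta,0)$ and $\mathbf u'=(0,0,u)$. For families $\cF,\cG$ of ideals of $Q$, the family $\sT_{\mathbf u}\cF\wedge\sT_{\mathbf u'}\cG$ again consists of ideals of $Q$. We show that
\begin{equation}\label{E:glue}
|\sT_{\mathbf u}\cF\wedge\sT_{\mathbf u'}\cG|\ge|\cF|\,|\cG|\,M_n^{-1}\,n^{-O(\eta u)} .
\end{equation}
A union $\sT_{\mathbf u}I\cup\sT_{\mathbf u'}I'$ is an ideal of $[A+\eta]\times[B+\eta]\times[C+u]$. There are at most $M_n$ possibilities for its restriction to $Q+\mathbf u+\mathbf u'$. Every other cube has $z\le u$ or $\min(x,y)\le\eta$. A cube with $z\le u$ belongs to the union unless $x>A$ or $y>B$. A cube with $\min(x,y)\le\eta$ belongs to it unless $z>C$.

The undetermined cubes thus lie on $4\eta u$ lines parallel to the axes, and an ideal meets each line in one of $O(n)$ ways. Hence there are at most $M_nn^{O(\eta u)}$ unions, and \eqref{E:glue} follows from \eqref{E:Daykin}. The same holds after permuting the axes.

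\step{3} For rigid ideals $I_0,\dots,I_3$ put
$$J_1=\sT_{(\eta,\eta,0)}I_1\cap\sT_{(0,0,u)}I_0,\quad J_2=\sT_{(\eta,0,\eta)}I_2\cap\sT_{(0,u,0)}J_1,\quad J_3=\sT_{(0,\eta,\eta)}I_3\cap\sT_{(u,0,0)}J_2 .$$
By three applications of \eqref{E:glue}, we obtain at least $M_nn^{-O(\eta u)}$ distinct ideals $J_3$. A cube $\cx\in Q$ lies in $J_3$ exactly when
$$\cx-u\mathbf 1\in\tilde I_0,\quad \cx-(\eta+u,\eta+u,0)\in\tilde I_1,\quad \cx-(\eta+u,0,\eta)\in\tilde I_2,\quad\cx-(0,\eta,\eta)\in\tilde I_3 .$$
These points lie below those in \eqref{E:four}, so $J_3\supseteq G$. By Lemma \ref{L:repel}, at least half of the ideals containing $G$ are within $s$ of level $u$ on $Q_k$. Finally,
$$\eta u\log n\lesssim k^{-2/15}n^{1/3}\log n=o(k^{-1/8}n^{1/3}).\qedhere$$
\end{proof}

\section{Reduction to the faces of the box}\label{S4}
In this section we express the count through systems of $k$ paths, state our estimate for these systems, and deduce Theorem \ref{T:main}.

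\subsection{Slabs and floors}\label{S4.1}
The cubes with exactly one coordinate outside the range allowed in $Q_k$ form six {\em slabs}. We describe the slab with $z\le k$. The others are reduced to it by permuting the axes and passing to reflected complements. The latter operation replaces $P$ by $P^*$ and level $u$ by level $-u$.

Let $J$ be an ideal of $Q_k$. Its slice $z=k+1$ is bounded by a path from $(k,B-k)$ to $(A-k,k)$. As in Section \ref{S2.1}, this gives a Bernoulli path $g(\tau)=x-k-1$, which we call the {\em floor} of $J$. The extensions of $J$ to the slab correspond to the systems of Bernoulli paths on $[2k,A+B-2k]$ such that
\begin{equation}\label{E:paths}
\min(\tau,A)-k>X_1(\tau)>\dots>X_k(\tau)>g(\tau).
\end{equation}
For any path $X$ on $[\tau_0,\tau_1]$ define its rescaled version
$$\langle X\rangle=\frac{X-\cX}{w}+\gamma+\frac12,\qquad\text{where }\gamma=(3\pi k/2)^{2/3}.$$

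\begin{lemma}\label{L:floor}
Let $t\ge1$ and $|u|+t\le3mh$. If $J$ is within $t$ of level $u$ on $Q_k$, then on $[\tau_0,\tau_1]$
$$\langle g\rangle=\tfrac12+\pi\gamma^{-1/2}u+O(tk^{-1/3}).$$
\end{lemma}
\begin{proof}
Consider a cube with $z=k+1$, $B+x-y=\tau$ and $x-z=\cX-u'w$, where $0\le u'\le k$. It lies in $Q_k$ by \eqref{E:scales}, and it belongs to $J$ exactly when $x-z\le g(\tau)$. By Lemma \ref{L:shape}(1), its elevation is $k-\frac2{3\pi}(u')^{3/2}+O(1)$. Hence $g=\cX-u'w$ with $\frac{2}{3\pi}(u')^{3/2}=k-u+O(t)$. Expanding around $u'=\gamma$ gives the result, since $h^2\le k$.
\end{proof}

Call $J$ {\em admissible} if it is within $3mh$ of level $0$ on $Q_k$. Let $Z(g)$ be the number of systems of Bernoulli paths on $[\tau_0,\tau_1]$, with free endpoints, that satisfy \eqref{E:paths}. Given floors $g^1,\dots,g^m$, let $Z(g^1,\dots,g^m)$ be the number of $m$-tuples of such systems with $X^j_i\le X_i^{j'}$ for all $i$ and $j\prec j'$. Put
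$$R(g^1,\dots,g^m)=\frac{Z(g^1,\dots,g^m)}{Z(g^1)\cdots Z(g^m)} .$$
For a family $\mathbf J=(J^j)$ and a slab $F$, we write $R_F(\mathbf J)$ for this ratio formed with the floors of the $J^j$ at $F$. Let $W(J)$ be the number of ideals of $Q$ that restrict to $J$. Let $W(\mathbf J)$ be the number of ordered families that restrict to $\mathbf J$.

\begin{lemma}\label{L:factor}
If $\mathbf J$ is an ordered family of admissible ideals of $Q_k$, then
$$W(\mathbf J)=e^{O(n^{1/6})}\prod_FR_F(\mathbf J)\prod_{j=1}^mW(J^j).$$
\end{lemma}
\begin{proof}
Let $Q'$ be the union of $Q_k$ and the six slabs. An ordered family of ideals of $Q'$ extends to $Q$ by downward closure. It extends in at most $n^{O(k^2)}$ ways, because $Q\setminus Q'$ is covered by $12k^2$ lines.

Suppose that $\cx\le\cx'$ lie in different slabs. Then the exceptional coordinate of $\cx$ is at most $k$, and raising it to $k+1$ gives a cube of $Q_k$ between $\cx$ and $\cx'$. Thus, once $\mathbf J$ is given, the extensions to the six slabs can be chosen independently.

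Within a slab, an ordered system on $[\tau_0,\tau_1]$ extends to the full time interval. Indeed, continuing each path in the highest way allowed by \eqref{E:paths} preserves all inequalities. By Lemma \ref{L:floor} and \eqref{E:scales}, each path has $O(n^{2/15})$ flat steps before $\tau_0$ and $O(n^{2/15})$ up steps after $\tau_1$. So there are at most $\exp(O(kn^{2/15}\log n))$ extensions.

It follows that $W(\mathbf J)$ equals the product of the six numbers $Z(g^1,\dots,g^m)$, up to a factor $e^{O(n^{1/6})}$. The same argument applies to each $W(J^j)$, and the lemma follows.
\end{proof}

The following is statement III from Section \ref{S1.3}. Its proof is given in Section \ref{S5}.

\begin{proposition}\label{P:III}
Let $\epsilon,\delta\in[0,k^{-1/5}]$ and $f_0\in[1/4,3/4]$. Suppose that $|\langle g^j\rangle-f_0-j\epsilon|\le\delta$ on $[\tau_0,\tau_1]$ for each $j\in[m]$. Then
$$-\log R(g^1,\dots,g^m)\ge\cT\,\cE_P\big(k,m(\epsilon+2\delta)\big)-O(n^{1/3}/k).$$
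If in addition $\epsilon\ge2\delta$, then
$$-\log R(g^1,\dots,g^m)\le\cT\,\cE_P(k,\epsilon-2\delta)+O(n^{1/3}/k).$$
\end{proposition}

\subsection{Proof of Theorem \ref{T:main}}\label{S4.2}
Write $\mathfrak L=\mathfrak L(a,b,c)$. In the first two steps we show that for every $k$ as in \eqref{E:k},
\begin{equation}\label{E:key}
\log\big(M_n^m/S_n(P)\big)=\mathfrak L\,n^{1/3}\kappa_P(k)+O(k^{-1/8}n^{1/3}).
\end{equation}
In the third step we deduce the theorem. Note that three slabs involve $P$ and the three opposite slabs involve $P^*$. By Lemma \ref{L:shape}(3), the quantities $\cT\cE_P(k,k^{-1/4})$ and $\cT\cE_{P^*}(k,k^{-1/4})$ attached to the six slabs add up to $\mathfrak Ln^{1/3}\kappa_P(k)$.

\step{1} We bound $S_n(P)$ from above. By Proposition \ref{P:I}, $S_n(P)\le2\sum W(\mathbf J)$, where the sum is over ordered families whose members are within $2ms$ of level $0$ on $Q_k$. By Lemma \ref{L:floor}, their floors satisfy the hypothesis of Proposition \ref{P:III} with $f_0=1/2$, $\epsilon=0$ and $\delta\asymp k^{-17/60}$. Since $2m\delta\le k^{-1/4}$, we get
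$$\prod_FR_F(\mathbf J)\le\exp\big(-\mathfrak Ln^{1/3}\kappa_P(k)+O(n^{1/3}/k)\big).$$
Lemma \ref{L:factor} and the identity $\sum_JW(J)=M_n$ now give one half of \eqref{E:key}.

\step{2} We bound $S_n(P)$ from below. Consider the families in which $J^j$ is within $s$ of level $jh$ on $Q_k$ for every $j$. They are automatically ordered, because $h\ge2s$. By Lemma \ref{L:floor}, their floors satisfy the hypothesis of Proposition \ref{P:III} with
$$\epsilon=\pi\gamma^{-1/2}h\asymp k^{-7/30},\qquad\delta\asymp k^{-17/60}.$$
Here $f_0=1/2$ for three of the slabs. For the opposite slabs we relabel $j$ as $m+1-j$ and take $f_0=1/2-(m+1)\epsilon$. Since $\epsilon-2\delta\ge k^{-1/4}$, we get
$$\prod_FR_F(\mathbf J)\ge\exp\big(-\mathfrak Ln^{1/3}\kappa_P(k)-O(n^{1/3}/k)\big).$$
By Proposition \ref{P:II}, the sum of $\prod_jW(J^j)$ over these families is at least $M_n^m\exp(-mk^{-1/8}n^{1/3})$. Lemma \ref{L:factor} gives the other half of \eqref{E:key}.

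\step{3} Let $k$ be large and $k\le k'\le k^2$. Both $k$ and $k'$ satisfy \eqref{E:k} for $n=k^{20000}$. The left side of \eqref{E:key} is the same for both, so
$$|\kappa_P(k)-\kappa_P(k')|\lesssim k^{-1/8}.$$
Summing along $k,k^2,k^4,\dots$ shows that $\kappa_P(k)$ converges to a finite limit $\kappa_P$, and that $|\kappa_P(k)-\kappa_P|\lesssim k^{-1/8}$. Equation \eqref{E:key} with $k=\lfloor n^{1/10000}\rfloor$ then gives \eqref{E:main}. Positivity is Proposition \ref{P:pos} below. \qed

\section{Paths above a rough floor}\label{S5}
This section is devoted to Proposition \ref{P:III}. We first study a Brownian model on a single time window, and then compare the lattice paths with it window by window.

\subsection{The Brownian model}\label{S5.1}
Let $\mathcal I$ be either $P$ or a single element of $P$. We work with vectors $y=(y_i^j)_{i\in[k],j\in\mathcal I}$ in dimension $d=k|\mathcal I|$, and write $|y|$ for the $\ell^1$ norm. Define the convex cone
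$$\cK=\big\{y:\ y_1^j\ge\dots\ge y_k^j\ge0\text{ for all }j,\quad y_i^j\le y_i^{j'}\text{ for all $i$ and }j\prec j'\big\},$$
and the vector $r$ with $r_i^j=k-i+j$. Then $|r|\lesssim k^2$, $\|r\|_2^2\lesssim k^3$, and $r+[-\frac12,\frac12]^d\subseteq\cK$. We put $U_\varrho=3r+[-\varrho,\varrho]^d$.

Let $T\in[k^{15},3k^{15}]$, and let $f=(f^j)_{j\in\mathcal I}$ be continuous functions from $[0,T]$ to $[0,1]$. Set
$$\cK_f(t)=\{y\in\cK:\ y_k^j\ge f^j(t)\text{ for all }j\}.$$
This set contains $r+\cK$, and it is preserved by adding elements of $\cK$. For a continuous path $Y$ define
$$\Phi_{[t_1,t_2]}(Y)=\exp\Big(-\int_{t_1}^{t_2}|Y(t)|\,dt\Big)\,\mathbf 1\{Y(t)\in\cK_f(t)\text{ for }t_1\le t\le t_2\},\qquad\Phi=\Phi_{[0,T]} .$$
Under $\ex_x$, let $Y$ be a Brownian motion with generator $\Delta$ started from $x$. Put $\zeta(f)=\sup_x\ex_x[\Phi]$. The first lemma says that the endpoints hardly matter, however rough the floors are.

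\begin{lemma}\label{L:ends}
We have $\zeta(f)\ge e^{-O(k^2T)}$. Moreover, for every $x\in U_{1/2}$,
$$\ex_x\big[\Phi;\ Y(T)\in U_{1/4}\big]\ge e^{-O(T/k)}\,\zeta(f).$$
\end{lemma}
\begin{proof} We split the proof into three steps.

\step{1} We record two consequences of the Cameron--Martin formula. Let $\phi:[t_1,t_2]\to2r+\cK$ be piecewise linear. A Brownian motion started from $\phi(t_1)$ stays within $1/8$ of $\phi$ in every coordinate with probability at least
\begin{equation}\label{E:tube}
\exp\Big(-O\big(k(t_2-t_1+1)\big)-\int\|\phi'\|_2^2\Big).
\end{equation}
On this event it stays in $r+\cK\subseteq\cK_f(t)$. Taking $\phi\equiv3r$ proves the first claim of the lemma.

Next, let $\Psi$ be a functional with values in $[0,1]$, and let $\psi$ be piecewise linear and zero at the starting time. H\"older's inequality gives, for $\vartheta\in(0,1]$,
\begin{equation}\label{E:Holder}
\ex[\Psi(Y)]\ge\ex[\Psi(Y+\psi)]^{1+\vartheta}\exp\Big(-\vartheta^{-1}\int\|\psi'\|_2^2\Big).
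\end{equation}

\step{2} Put $T_1=T/k^4$, $L=k^7$ and $\zeta=\zeta(f)$. Let $\sigma$ be the first time $t\ge1$ with $|Y(t)|\le L$. Let $\sigma'$ be the first time $t\ge T-T_1-1$ with $|Y(t)|\le L$. If $\sigma>T_1+1$ or $\sigma'>T-1$, then $\Phi\le e^{-k^3T}\le\zeta/4$.

Choose a starting point where $\ex[\Phi]\ge\zeta/2$, and apply the strong Markov property at $\sigma$. We find $t_0\in[1,T_1+1]$ and $x'\in\cK$ with $|x'|\le L$ such that the motion started from $x'$ at time $t_0$ satisfies
\begin{equation}\label{E:mid}
\ex_{t_0,x'}\big[\Phi_{[t_0,\sigma']};\ \sigma'\le T-1\big]\ge\zeta/4 .
\end{equation}

Let $y\in x'+U_{1/8}$. Define a piecewise linear $\phi:[t_0,T]\to\cK$ as follows. It goes from $y-x'$ to $0$ during $[t_0,t_0+1]$ and vanishes until $T-T_1-2$. It then reaches $2r$ at time $T-T_1-1$ and stays there. We have $\int|\phi|\lesssim k^2T_1$ and $\int\|\phi'\|_2^2\lesssim k^3$.

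Let $\sigma''$ be the first time $t\ge T-T_1-1$ with $|Y(t)-2r|\le L$, and put
$$\Psi=\Phi_{[t_0,\sigma'']}\,\mathbf 1\{\sigma''\le T-1,\ Y(\sigma'')\in2r+\cK\}.$$
Adding $\phi$ to a path preserves the constraints and turns $\sigma'$ into $\sigma''$. So \eqref{E:mid} and \eqref{E:Holder}, with $\psi=\phi-\phi(t_0)$ and $\vartheta=k^{-4}$, give
$$\ex_{t_0,y}[\Psi]\ge\big(e^{-O(k^2T_1)}\zeta/4\big)^{1+k^{-4}}e^{-O(k^7)}\ge e^{-O(T/k)}\zeta .$$
The last inequality uses $\zeta\ge e^{-O(k^2T)}$.

\step{3} It remains to attach the two ends. On $[0,t_0]$ we use \eqref{E:tube} for the path that waits at $x$ and moves linearly to $x'+3r$ in the last unit of time. On $[\sigma'',T]$ we use it for the path that moves linearly from $Y(\sigma'')$ to $3r$ in unit time and then waits. Both paths lie in the convex set $2r+\cK$. Including the exponential weight in $\Phi$, each costs a factor $\exp(-O(k^2T_1+L^2))=e^{-O(T/k)}$. The strong Markov property completes the proof.
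\end{proof}

\begin{lemma}\label{L:flat}
Suppose that each $f^j$ is constant. Let $E$ be the lowest Dirichlet eigenvalue of $-\Delta+|y|$ on the interior of $\cK_f$. Then $\log\zeta(f)=-TE+O(k^2)$ and $E\lesssim k^2$.
\end{lemma}
\begin{proof}
Call the operator $\mathcal H$. By the Feynman--Kac formula, $\zeta(f)=\|e^{-T\mathcal H}1\|_\infty$. The kernel of $e^{-\mathcal H}$ is bounded by the heat kernel, so $\|e^{-\mathcal H}\|_{2\to\infty}\le1$. In particular the ground state is bounded, and testing against it gives $\zeta(f)\ge e^{-TE}$.

The function $e^{-\mathcal H}1$ is bounded by the product, over the coordinates, of the one-dimensional expectations of $\exp(-\int_0^1|Y_i^j|)$. Its $L^2$ norm is therefore at most $e^{O(k)}$, and $\zeta(f)\le e^{O(k)-(T-2)E}$. Combining this with Lemma \ref{L:ends} gives $E\lesssim k^2$, and the lemma follows.
\end{proof}

For a single layer and $x\in U_{1/2}$, let $\mathbb Q_{f,x}$ be the law of $Y$ started from $x$ and reweighted by $\Phi$. Adding a constant to $f$ and to all coordinates of $x$ translates this law by that constant. The next lemma is a two-sided form of the monotone couplings in \cite{CH,CIW}, and it is proved by the same method.

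\begin{lemma}\label{L:couple}
If $\|f-\bar f\|_\infty\le\delta$, then there is a coupling of $Y\sim\mathbb Q_{f,x}$ and $\bar Y\sim\mathbb Q_{\bar f,x}$ with $\|Y-\bar Y\|_\infty\le\delta$.
\end{lemma}
\begin{proof}
Restrict time to a dyadic grid, impose the constraints only there, and replace the integral by a Riemann sum. Given all other values, $Y_i(t)$ has a Gaussian law truncated to the interval between its neighbors $Y_{i+1}(t)$ and $Y_{i-1}(t)$, where $Y_{k+1}=f$ and $Y_0=\infty$. The variance of the Gaussian is fixed, and its mean is the average of the adjacent values in time minus a constant. The quantiles of this law increase with the mean and with both endpoints, and they commute with a common translation of the three.

Run the Gibbs samplers for the two measures from the constant path $x$, updating the same site with the same quantile. By the above, the two states stay within $\delta$ of each other. Each measure has a positive continuous density on a convex set with non-empty interior, so each sampler converges to its measure. This couples the discretized laws. As the mesh tends to zero, these converge weakly to $\mathbb Q_{f,x}$ and $\mathbb Q_{\bar f,x}$ by bounded convergence. Any limit point of the couplings has the required property.
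\end{proof}

\begin{lemma}\label{L:window}
Let $\epsilon,\delta,f_0$ be as in Proposition \ref{P:III}, and suppose that $\|f^j-f_0-j\epsilon\|_\infty\le\delta$ for $j\in P$. Put $\mathcal R(f)=\zeta(f)/\prod_j\zeta(f^j)$. Then
$$T\cE_P\big(k,m(\epsilon+2\delta)\big)-O(T/k)\le-\log\mathcal R(f)\le T\cE_P(k,\epsilon-2\delta)+O(T/k),$$
where the upper bound assumes $\epsilon\ge2\delta$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:ends}, for every $x\in U_{1/2}$ the ratio $\mathcal R(f)$ equals, up to a factor $e^{O(T/k)}$, the probability that independent $Y^j\sim\mathbb Q_{f^j,x^j}$ are ordered. Here ordered means that $Y_i^j\le Y_i^{j'}$ at all times whenever $j\prec j'$. Take $x=3r$, and couple each $Y^j$ within $\delta$ of some $\bar Y^j\sim\mathbb Q_{f_0+j\epsilon,x^j}$.

If the $Y^j$ are ordered, then so are the $\bar Y^j+2j\delta$. If the $\bar Y^j-2j\delta$ are ordered, then so are the $Y^j$. These translated families have constant floors $f_0+j\epsilon'$ with $\epsilon'=\epsilon\pm2\delta$, and they start in $U_{1/2}$. So, up to factors $e^{O(T/k)}$, the ratio $\mathcal R(f)$ lies between the two ratios for these constant floors.

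We evaluate the latter by Lemma \ref{L:flat}. Moving each floor to zero shifts the eigenvalues in the numerator and the denominator by the same total amount. It turns the ordering constraints into $y_i^j<y_i^{j'}+(j'-j)\epsilon'$. For $\epsilon'\ge0$, the resulting domain lies between $\Omega_P(k,\epsilon')$ and $\Omega_P(k,m\epsilon')$. The lemma follows from domain monotonicity.
\end{proof}

\subsection{Proof of Proposition \ref{P:III}}\label{S5.2}
Let $\mathcal I$ be as in Section \ref{S5.1}, and write $Z_{\mathcal I}$ for $Z(g^1,\dots,g^m)$ or $Z(g^j)$ accordingly. We split the proof into four steps.

\step{1} We first turn the curvature of the ellipse into an area tilt, as in \cite{FSp}. Put
$$p_\tau=\cX(\tau+1)-\cX(\tau),\qquad\ell_\tau=\log\frac{p_\tau}{1-p_\tau},\qquad\omega_\tau=(\ell_{\tau-1}-\ell_\tau)\,w(\tau).$$
By \eqref{E:scales} and $qw\theta=v$, we have $\omega_\tau=\theta^{-1}(1+O(1/\varsigma))$. Define the clock $t(\tau)=\sum_{\tau_0<\tau'\le\tau}\omega_{\tau'}$. Then $t(\tau_1)=\cT+O(n^{2/45})$.

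Consider a walk whose step from $\tau$ to $\tau+1$ is Bernoulli with parameter $p_\tau$, independently for different $\tau$. Given its starting point, a path $X$ has probability
$$\exp\Big(-\mathcal S_0+\sum_{\tau=\tau_0}^{\tau_1-1}\ell_\tau\big(X(\tau+1)-X(\tau)-p_\tau\big)\Big),$$
where $\mathcal S_0$ does not depend on $X$. After summation by parts, the sum equals $\sum_{\tau_0<\tau\le\tau_1}\omega_\tau(\langle X\rangle(\tau)-\gamma-\frac12)$ plus two boundary terms. For paths obeying \eqref{E:paths} these terms are $O(n^{2/15}\log n)$, by \eqref{E:scales}.

Put $Y=(\langle X_i^j\rangle)$ and $\mathcal S=\mathcal S_0+(\gamma+\frac12)t(\tau_1)$. The constraints force $Y\ge0$, so
\begin{equation}\label{E:tilt}
Z_{\mathcal I}=e^{d\mathcal S+O(n^{1/6})}\sum_x\ex_x\Big[\exp\Big(-\sum_{\tau_0<\tau\le\tau_1}\omega_\tau|Y(\tau)|\Big);\ \text{constraints}\Big].
\end{equation}
Here the expectation is over $d$ independent walks, and $x$ runs over $n^{O(k)}$ starting points.

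\step{2} Cut $[\tau_0,\tau_1]$ at integer times into windows whose clock lengths lie in $[k^{15},3k^{15}]$. Fix a window of clock length $T$. We regard $Y$ and $f^j=\langle g^j\rangle$ as functions of clock time on $[0,T]$, by linear interpolation. Let $w_*$ be the initial value of $w$, and note that $w_*\ge T^{25}$. By \eqref{E:scales}, the functions $v,w,\theta$ vary over the window by factors $1+O(T/w_*)$.

Each coordinate of $Y$, if started from $x$, equals
$$(x-\gamma-\tfrac12)\frac{w_*}{w}+\gamma+\tfrac12+\frac{\mathsf M}{w}$$
at lattice times, where $\mathsf M$ is a sum of independent centered steps bounded by $1$. Since $v\theta=2w^2$, the variance of $\mathsf M$ at clock time $t$ is $2w_*^2t(1+O(T/w_*))$.

We now use Sakhanenko's strong approximation theorem \cite[Theorem A]{Shao}. It couples such a sum with a sum of independent Gaussians of the same variances, in such a way that the maximal discrepancy $\Xi$ satisfies $\ex e^{\mathsf c\Xi}\le1+\operatorname{Var}\mathsf M$ for an absolute constant $\mathsf c>0$. Thus $\Xi/w_*\le w_*^{-1/2}$, except with probability $O(Tw_*^2e^{-\mathsf c\sqrt{w_*}})$. The variance clock differs from $t$ by $O(T^2/w_*)$, and the grid has mesh $O(1/w_*)$.

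Gaussian tail bounds therefore give the following. If $\|x\|_\infty\le T^2$, we can couple $Y$ with a Brownian motion $\hat Y$ started from $x$, with generator $\Delta$, so that
\begin{equation}\label{E:KMT}
\|Y-\hat Y\|_\infty\le k^{-4}\quad\text{and}\quad\|\hat Y\|_\infty\le2T^2
\end{equation}
outside an event of probability $e^{-T^2}$. When \eqref{E:KMT} holds, the sum $\sum\omega_\tau|Y(\tau)|$ over the window equals $\int_0^T|\hat Y|+O(T/k^3)$. If instead some coordinate of $x$ exceeds $T^2$, then that coordinate stays above $T^2/2$ outside an event of probability $e^{-T^2}$.

\step{3} Let $\mathcal Z(x)$ be the expectation in \eqref{E:tilt} restricted to our window, and let $\zeta=\zeta((f^j)_{j\in\mathcal I})$. Note that $e^{-T^2}$ is negligible compared with $e^{-O(T/k)}\zeta$, by Lemma \ref{L:ends}.

If $Y$ satisfies the constraints and \eqref{E:KMT} holds, then $\hat Y+2k^{-4}r$ stays in $\cK_f(t)$. This shift changes the exponential weight by a factor $e^{O(T/k^2)}$. Hence
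\begin{equation}\label{E:up}
\mathcal Z(x)\le e^{O(T/k)}\zeta\qquad\text{for all }x .
\end{equation}
For starting points with a coordinate above $T^2$, this follows from the last sentence of Step 2.

Conversely, let $x\in U_{1/3}$. Suppose that \eqref{E:KMT} holds, and that $\hat Y-3k^{-4}r$ stays in $\cK_f(t)$ and ends in $U_{1/4}$. Then $Y$ satisfies all floor and ordering inequalities strictly, and it ends in $U_{1/3}$. It also satisfies the first inequality in \eqref{E:paths}, by \eqref{E:scales} and $T^2w\ll w^3$. Since $x-3k^{-4}r\in U_{1/2}$, Lemma \ref{L:ends} shows that
\begin{equation}\label{E:low}
\text{paths ending in $U_{1/3}$ contribute at least $e^{-O(T/k)}\zeta$ to $\mathcal Z(x)$.}
\end{equation}

\step{4} The set $U_{1/3}$ contains possible starting points in \eqref{E:tilt}, since the spatial mesh is $1/w$. By the Markov property, \eqref{E:up} and \eqref{E:low} give
$$\log Z_{\mathcal I}=d\mathcal S+\sum_{\text{windows}}\log\zeta\big((f^j)_{j\in\mathcal I}\big)+O(n^{1/3}/k).$$
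The terms $d\mathcal S$ cancel in $R(g^1,\dots,g^m)$, so $\log R=\sum\log\mathcal R(f)+O(n^{1/3}/k)$. We now sum Lemma \ref{L:window} over the windows. Their total length is $\cT+O(n^{2/45})$, and $\cE_P(k,\cdot)\le\cE_P(k,0)\lesssim k^2$ by Lemma \ref{L:flat}. This proves the proposition. \qed

\section{Positivity of the constant}\label{S6}
If $P$ is an antichain, then $\cE_P=0$. The following result completes the proof of Theorem \ref{T:main}.

\begin{proposition}\label{P:pos}
If $P$ is not an antichain, then $\liminf_{k\to\infty}\cE_P(k,1)>0$.
\end{proposition}
\begin{proof}
Dropping constraints lowers the eigenvalue, so we may assume $P=[2]$. We first prove two bounds for a single layer and then apply them to the two layers in turn.

\step{1} The functions $\varphi_i(t)=\Ai(t-\lambda_i)/|\Ai'(-\lambda_i)|$ form an orthonormal eigenbasis for $-\partial_t^2+t$ on $(0,\infty)$ with the Dirichlet condition. Let $\Psi$ be a normalized antisymmetric function of $k$ variables. Its one-particle density matrix $\mathsf G$ satisfies $0\le\mathsf G\le1$ and $\Tr\mathsf G=k$. With $\nu_i=\langle\varphi_i,\mathsf G\varphi_i\rangle$, the energy of $\Psi$ exceeds $\lambda_1+\dots+\lambda_k$ by
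$$\mathcal D(\Psi)=\sum_{i>k}(\lambda_i-\lambda_k)\nu_i+\sum_{i\le k}(\lambda_k-\lambda_i)(1-\nu_i).$$

Let $\chi_u$ be multiplication by the indicator of $(\lambda_k+u,\infty)$. Let $\Pi_\pm$ be the projection onto the span of the $\varphi_i$ with $\lambda_i\le\lambda_k\pm1$. We have $\chi_u\le2\Pi_+\chi_u\Pi_++2(1-\Pi_+)$. Hence the expected number of particles above $\lambda_k+u$ is
\begin{equation}\label{E:posA}
\Tr\chi_u\mathsf G\le2\Tr\chi_u\Pi_++2\mathcal D(\Psi).
\end{equation}
If $\Psi$ has no particle above $\lambda_k+u$, then $\chi_u\le1-\mathsf G$, and so
\begin{equation}\label{E:posB}
\mathcal D(\Psi)\ge\Tr\Pi_-(1-\mathsf G)\ge\Tr\chi_u\Pi_- .
\end{equation}
Finally, $\Ai'(-\lambda_i)^{-2}\sim\pi\lambda_i^{-1/2}\sim\lambda_{i+1}-\lambda_i$ as $i\to\infty$. The traces are therefore Riemann sums, and as $k\to\infty$
$$\Tr\chi_u\Pi_\pm\longrightarrow\mu_\pm(u):=\int_{\mp1}^\infty\int_{u+l}^\infty\Ai(t)^2\,dt\,dl>0 .$$

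\step{2} Fix $u$ with $\mu_+(u)<1/8$. Let $\psi(x,y)$ be the ground state on $\Omega_{[2]}(k,1)$, where $x$ is the lower layer and $y$ the upper one. Extend it antisymmetrically in $x$ and in $y$, normalize it, and sample $(x,y)$ from $\psi^2$. Then $\cE=\cE_{[2]}(k,1)$ is the sum of the expectations of $\mathcal D$ for the normalized functions $\psi(\cdot,y)$ and $\psi(x,\cdot)$.

Suppose that $k$ is large and $\cE\le1/8$. Averaging \eqref{E:posA} over $x$ shows that $\max_iy_i\le\lambda_k+u$ with probability at least $1/2$. For such $y$, the function $\psi(\cdot,y)$ has no particle above $\lambda_k+u+1$. By \eqref{E:posB}, $\cE\ge\frac12\Tr\chi_{u+1}\Pi_-$. We conclude that $\liminf\cE\ge\min(1/8,\mu_-(u+1)/2)>0$.
\end{proof}

\appendix
\section{Results for the limit shape}\label{SA}
Here we prove Lemma \ref{L:shape}, using the notation in \eqref{E:DN}. As a polynomial in $\xi$ at fixed $\tau$, the function $D$ is quadratic with leading coefficient $-(A+B)^2$. Put $\varrho^2=\tau(A+B-\tau)$. Direct expansion gives
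\begin{gather*}
N^2+D=4\alpha\beta(A+C-\alpha)(B+C-\beta),\qquad(\partial_\xi D)^2+4(A+B)^2D=16AB\Theta\varrho^2,\\
\partial_\alpha D\,\partial_\beta D=8AB\Theta N\quad\text{on }\{D=0\}.
\end{gather*}
On the ellipse the slope $p=d\xi/d\tau$ equals $\partial_\beta D/(\partial_\alpha D+\partial_\beta D)$, and $\partial_\xi=-\partial_\alpha-\partial_\beta$. Hence, on the ellipse,
\begin{equation}\label{E:onell}
N=2\varrho^2p(1-p),\qquad|\partial_\xi D|=4\sqrt{AB\Theta}\,\varrho ,
\end{equation}
except that at the two points with a vertical tangent we have $\partial_\alpha D=-\partial_\beta D\ne0$ and so $N<0$.

By the first identity, $N$ does not vanish in the interior of any of the six corner regions outside the ellipse. So $\rho=0$ in the two corners along which $0<p<1$, and $\rho=1$ in the other four. We have $\bar H=0$ in the upper of these two corners and $\bar H=C$ in the lower one.

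\subsection{Proof of part (1)}
By \eqref{E:onell}, $\cX$ is an affine function plus $2\sqrt{AB\Theta}\,\varrho/(A+B)^2$. Thus $q=\sqrt{AB\Theta}/(2\varrho^3)$, and on the arc
$$N^2/|\partial_\xi D|=v^2/(2q)=w^3 .$$
Move down from the arc by a distance $l\le kw$. Then $D$ becomes $|\partial_\xi D|\,l\,(1+O(l/n))$, and $N$ changes by a factor $1+O(l/(nv))$. Since $w^3\lesssim nv$, we obtain
$$\pi\rho(\tau,\cX-l)=\sqrt{l/w^3}\,\big(1+O(l/w^3)\big).$$
Integrating over $0\le l\le uw$ gives $\frac2{3\pi}u^{3/2}+O(k^{5/2}/w^2)$, as required.

\subsection{Proof of part (2)}
By scaling we may take $n=1$. Let $0<\bar H(\tau,\xi)<c$ and suppose that $\rho_0=\rho(\tau,\xi)$ is smaller than a small constant. We must show that $\min(\bar H,c-\bar H)\lesssim\rho_0^3$.

By the description of the corners, the point lies inside the ellipse, and $\sqrt D=N\tan(\pi\rho_0)$ with $N>0$. As $N<0$ near the two points with a vertical tangent, $\tau$ is bounded away from $0$ and $a+b$. By central symmetry we may assume that the point lies in the upper half of the ellipse. Then
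$$l:=\cX(\tau)-\xi\asymp D\lesssim\rho_0^2,\qquad N\gtrsim\sqrt l/\rho_0\gtrsim l/\rho_0^2 .$$
On the vertical segment from $\xi$ to $\cX(\tau)$, the Lipschitz function $N$ therefore stays above half its value at $\xi$, while $D$ decreases. So $\rho\lesssim\rho_0$ on this segment. At its upper end $N>0$, so $\bar H$ vanishes there. Hence $\bar H(\tau,\xi)\lesssim\rho_0l\lesssim\rho_0^3$.

\subsection{Proof of part (3)}
Each $\cT$ is proportional to $n^{1/3}$, so we again take $n=1$. Parametrize the ellipse as
$$(\tau,\xi)=\text{center}+\tfrac12\big(\langle\mathbf t_1,\mathbf n_\varphi\rangle,\langle\mathbf t_2,\mathbf n_\varphi\rangle\big),\qquad\mathbf t_3=\mathbf t_1-\mathbf t_2 .$$
The ellipse touches all six sides. So $|\mathbf t_1|,|\mathbf t_2|,|\mathbf t_3|$ are the lengths of the ranges of $\tau,\xi,\tau-\xi$ on the hexagon, namely $a+b$, $a+c$, $b+c$. By Heron's formula, the triangle with these sides has area $\mathsf S=\sqrt{abc(a+b+c)}$.

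Denoting derivatives in $\varphi$ by dots, we have $|\dot\tau\ddot\xi-\dot\xi\ddot\tau|=\mathsf S/2$. Hence $q=\mathsf S/(2|\dot\tau|^3)$ and $v=\dot\xi(\dot\tau-\dot\xi)/\dot\tau^2$, and
$$\frac{|\dot\tau|}{\theta}=\Big(\frac{\mathsf S^2}{8|\dot\tau\,\dot\xi\,(\dot\tau-\dot\xi)|}\Big)^{1/3}=\mathsf S^{2/3}\prod_{i=1}^3|\langle\mathbf t_i,\mathbf n_{\varphi+\pi/2}\rangle|^{-1/3}.$$
Up to signs and additive constants, $\tau$, $\xi$ and $\tau-\xi$ are the three differences of the coordinates $x,y,z$. The expression above is symmetric in them, so it is valid on each of the six arcs. These arcs cover the ellipse once, and integrating over $\varphi$ gives $\mathfrak L(a,b,c)$.

\end{document}
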